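\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}

\title{Exact stability conditions and optimal limits on heavy masses\\ in the Minimal Left-Right Symmetric Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Left-Right symmetric model with a bidoublet and two triplets is analysed under the requirements of Tree-Unitarity and Vacuum Stability. For the usual potential with $\beta_i=0$ we derive necessary and sufficient conditions for positivity of the quartic terms. For $v_R$ far above the electroweak scale we do the same for the parity-breaking vacuum to be the global minimum. We then find the exact region of heavy scalar masses allowed by unitarity, stability and the observed Higgs mass, with all other quartic couplings free, including the $\beta_i$. The flavour-changing scalars obey $M_H<2.30\,v_R$, and $2.29\,v_R$ is attained. This gives $M_{W_2}>0.20\,M_H$ for $g_R=0.65$, where the earlier tree-level limit was $0.13\,M_H$. A one-loop upper bound on the cutoff, valid for all choices of the other quartic couplings, is also derived.
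\end{abstract}

\end{frontmatter}

\section{Introduction}

Long before the Higgs boson was observed, its mass was known to be limited by the unitarity of tree-level scattering \cite{LQT}. The same reasoning applies to any scalar whose mass comes from a quartic coupling and a vacuum expectation value (VEV). In the Minimal Left-Right Symmetric Model (MLRSM) \cite{LR,DGKO} this is true of all the heavy scalars. Some of them mediate Flavour Changing Neutral Currents (FCNC) and must have a mass $M_H$ of at least 10--20 TeV. An upper limit on a quartic coupling then becomes a lower limit on the right-handed scale $v_R$.

Chakrabortty, Gluza, Jeli\'nski and Srivastava \cite{CGJS} used Tree-Unitarity (TU) and Vacuum Stability (VS) in this way. From bounds on individual vertices they obtained $M_H<3.54\,v_R$ and $M_{W_2}>0.13\,M_H$, with similar limits on the other scalars. They also found a low Landau pole for a benchmark choice of couplings.

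Coupled-channel unitarity was considered in \cite{MDK}. The eigenvalues were recently corrected by Benincasa \cite{Ben}, who applied them to a two-parameter slice with degenerate masses. Loop-level perturbativity, a separate criterion, was studied in \cite{MNN,MSV,CDMZ}.

Less is known about stability. The analytic conditions of \cite{CKM,DMRX} require most couplings to vanish. The most general treatment is that of Chauhan \cite{Chauhan}, for $\alpha_2=\beta_i=0$. It settles the bidoublet and triplet sectors separately and gives sufficient conditions for the desired vacuum. We show below that its test of the coupled potential can accept an unbounded one. For the simpler model with doublets, Kannike \cite{Kannike} obtained separate necessary and sufficient conditions, and a scanning procedure was given in \cite{FJL}.

In the present study we obtain exact stability conditions for the coupled potential (Results~\ref{r1} and~\ref{r2}). We then determine the whole region of heavy masses allowed by TU and VS (Result~\ref{r3}), so that these two tree-level criteria cannot give stronger limits. Finally, we bound the cutoff without choosing a benchmark (Result~\ref{r4}). All derivations are analytic.

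\section{Model: Left-Right Symmetry}

The gauge group $SU(2)_L\otimes SU(2)_R\otimes U(1)_{B-L}$ acts on
\begin{equation}
\phi=\begin{pmatrix}\phi_1^0&\phi_1^+\\ \phi_2^-&\phi_2^0\end{pmatrix}\sim[2,2,0],\qquad
\Delta_{L,R}=\begin{pmatrix}\delta^+/\sqrt2&\delta^{++}\\ \delta^0&-\delta^+/\sqrt2\end{pmatrix}_{L,R}\sim[3,1,2],\ [1,3,2].
\end{equation}
The potential $V$ and its quartic part $V_4$ are written in the Appendix. For $\beta_i=0$ it is the potential of \cite{CGJS}, with complex $\alpha_2$. We abbreviate
\begin{equation}
a=\alpha_1+\tfrac12\alpha_3,\qquad \rho_d=\rho_3-2\rho_1,\qquad \lambda_{13}=\lambda_1+\lambda_3,\qquad U=8\pi .
\end{equation}

The VEVs are $\langle\phi^0_{1,2}\rangle=\kappa_{1,2}/\sqrt2$ and $\langle\delta^0_R\rangle=v_R/\sqrt2$. When discussing masses we take $\kappa_2=0$ and $\kappa\equiv\kappa_1\ll v_R$, as in \cite{CGJS}. At leading order $M_{W_2}^2=g_R^2v_R^2/2$, and there are four heavy scalar masses \cite{CGJS,MSV}:
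\begin{equation}\label{masses}
M_H^2=\tfrac12\alpha_3v_R^2,\qquad M_{H_2^0}^2=2\rho_1v_R^2,\qquad M_L^2=\tfrac12\rho_dv_R^2,\qquad M_{H_2^{\pm\pm}}^2=2\rho_2v_R^2 .
\end{equation}
Here $M_H$ belongs to the FCNC doublet $(H_1^0,A_1^0,H_2^\pm)$ and $M_L$ to the left triplet $(H_3^0,A_2^0,H_1^\pm,H_1^{\pm\pm})$. The light Higgs boson has $M^2_{H_0^0}=2\lambda_h\kappa^2$ with $\lambda_h=0.13$, and
\begin{equation}\label{higgs}
\lambda_h\le\lambda_1-\frac{\alpha_1^2}{4\rho_1}.
\end{equation}
Equality holds for $\beta_i=0$. Otherwise tree-level exchange of $\Delta_L$ can only lower $\lambda_h$.

\section{Unitarity bounds}

Write $V_4=\lambda_{ijkl}\varphi_i\varphi_j\varphi_k\varphi_l/4!$ in terms of the twenty real fields. At high energy the scalar contact interactions give the $s$-wave matrix $a_0=-\mathcal M/16\pi$, where $(\mathcal MX)_{ij}=\frac12\lambda_{ijkl}X_{kl}$ acts on symmetric matrices. By TU we mean $|a_0|\le1/2$, that is, all eigenvalues of $\mathcal M$ lie in $[-U,U]$.

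The spectrum for $\beta_i=0$ is given in \cite{Ben}. We need it only for
\begin{equation}\label{sym}
\lambda_2=\lambda_4=\alpha_2=\rho_4=\beta_i=0,
\end{equation}
and recall how it arises. Each multiplet is then a vector $\chi\in\mathbb C^N$ with self-interaction $\lambda(\chi^\dagger\chi)^2+\lambda'|\chi^T\chi|^2$, where $(N,\lambda,\lambda')=(4,\lambda_1,\lambda_3)$ or $(3,\rho_1,\rho_2)$. The singlet, traceless symmetric and antisymmetric $\chi\chi^*$ states have amplitudes $2(N+1)\lambda+4\lambda'$, $2\lambda+4\lambda'$ and $2\lambda-4\lambda'$. The $\chi\chi$ states have $2\lambda$ and $2\lambda+2N\lambda'$.

The couplings $a$ and $\rho_3$ multiply products of norms and mix the singlets. What remains of the $\alpha_3$ term is a product of isospin currents and mixes the antisymmetric states. The parity-even singlet block and the isovector block are
\begin{equation}\label{blocks}
\mathcal M_1=\begin{pmatrix}10\lambda_1+4\lambda_3&\sqrt{24}\,a\\ \sqrt{24}\,a&8\rho_1+4\rho_2+3\rho_3\end{pmatrix},\qquad
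\mathcal M_3=\begin{pmatrix}2\lambda_1-4\lambda_3&\sqrt2\,\alpha_3\\ \sqrt2\,\alpha_3&2\rho_1-4\rho_2\end{pmatrix}.
\end{equation}
The other eigenvalues are
\begin{equation}\label{rest}
\begin{gathered}
2\lambda_1,\quad 2\lambda_1+4\lambda_3,\quad 2\lambda_1+8\lambda_3,\quad a\pm\tfrac12\alpha_3,\quad a\pm\alpha_3,\\
2\rho_1,\quad 2\rho_1+4\rho_2,\quad 2\rho_1+6\rho_2,\quad \rho_3,\quad 8\rho_1+4\rho_2-3\rho_3 .
\end{gathered}
\end{equation}

The states in \eqref{blocks} are neutral under independent rephasings of $\phi$, $\Delta_L$ and $\Delta_R$, while every operator removed in \eqref{sym} is charged. Hence $\mathcal M_1$ and $\mathcal M_3$ are principal submatrices of $\mathcal M$ for the general potential too. Their eigenvalues must lie in $[-U,U]$ whatever the values of $\lambda_{2,4}$, $\alpha_2$, $\rho_4$ and $\beta_i$.

Unitarity alone allows $\alpha_3=U/\sqrt2$, or $M_H=2.98\,v_R$, as one sees by taking $a=\lambda_i=\rho_i=0$. To go further we need stability.

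\section{Vacuum Stability Criteria}

In this section $\beta_i=0$ unless stated otherwise, and the other couplings are arbitrary. For the bidoublet we use the light-cone variables of \cite{Ivanov,Kannike},
\begin{equation}
r_0=\Tr\,\phi^\dagger\phi,\qquad r_1+ir_2=\Tr\,\tilde\phi^\dagger\phi=2\det\phi,\qquad r_3^2=r_0^2-r_1^2-r_2^2 .
\end{equation}
The eigenvalues of $\phi\phi^\dagger$ are $(r_0\pm r_3)/2$. Let $x_{L,R}$ and $y_{L,R}$ be those of $\Delta_{L,R}\Delta_{L,R}^\dagger$. They take all non-negative values, and $|\Tr\Delta^2|=2\sqrt{xy}$. Define the planar vectors
\begin{equation}
p=(x_L-x_R,\,2\sqrt{x_Lx_R}),\qquad q=(y_L-y_R,\,2\sqrt{y_Ly_R}),
\end{equation}
with lengths $X=x_L+x_R$ and $Y=y_L+y_R$, and put
\begin{equation}
S=X+Y,\qquad T=X-Y,\qquad D=p_1+q_1 .
\end{equation}
Thus $S$ and $D$ are the sum and difference of the squared triplet norms, and $|T|,|D|\le S$.

Rotating one triplet by $SU(2)$ changes only its $\alpha_3$ term, in which the trace runs between the values $\frac12r_0(x+y)\pm\frac12r_3(x-y)$ \cite{Chauhan}. Rephasing $\Delta_L$ changes only the $\rho_4$ term. Minimizing over these operations gives
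\begin{align}
V_4&=V_\phi+(ar_0+2\,\mathrm{Re}\,\alpha_2\,r_1)S+2\,\mathrm{Im}\,\alpha_2\,r_2D-\tfrac12|\alpha_3|r_3T+W,\label{red}\\
V_\phi&=\lambda_1r_0^2+2\lambda_4r_0r_1+(\lambda_3+2\lambda_2)r_1^2+(\lambda_3-2\lambda_2)r_2^2,\\
W&=\rho_1S^2+\tfrac14\rho_d(S^2-D^2)+2\rho_2(XY+p_1q_1)-2|\rho_4|p_2q_2 .\label{W}
\end{align}
For either sign of $r_3$ and either ordering of the eigenvalues, \eqref{red} is a value taken by $V_4$. We may therefore let $\mathbf r=(r_1,r_2,r_3)$ range over $\mathbb R^3$, with $r_0=|\mathbf r|$.

Positivity at $r_1=\pm r_0$ requires $\lambda_\pm\equiv\lambda_{13}+2\lambda_2\pm2\lambda_4>0$. Following \cite{Kannike}, substitute $r_0\pm r_1\to\zeta^{\pm1}(r_0\pm r_1)$ with $\zeta=(\lambda_-/\lambda_+)^{1/4}$. This preserves $r_0=|\mathbf r|$. It turns $V_\phi$ into $\sum_i\ell_ir_i^2$ and the coefficient of $S$ into $c_0r_0+c_1r_1$, where
\begin{gather}
\ell_1=\sqrt{\lambda_+\lambda_-},\qquad \ell_3=\tfrac12(\lambda_1-\lambda_3-2\lambda_2+\ell_1),\qquad \ell_2=\ell_3+\lambda_3-2\lambda_2,\\
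c_{0,1}=\tfrac12\left[\zeta\,(a+2\,\mathrm{Re}\,\alpha_2)\pm\zeta^{-1}(a-2\,\mathrm{Re}\,\alpha_2)\right].
\end{gather}
The known conditions for $V_\phi>0$ \cite{Chauhan,Kannike} thus read
\begin{equation}\label{bid}
\lambda_\pm>0,\qquad \ell_2>0,\qquad \ell_3>0 .
\end{equation}

The bidoublet can now be eliminated exactly. The argument is of the type used for trust-region problems \cite{MS}.

\begin{lemma}\label{l1}
Let $\ell\equiv\min_i\ell_i>0$ and define
\[
\mathcal P(c_0,c_1,c_2,c_3)=-\min_{\mathbf r\in\mathbb R^3}\Big[\sum_i\ell_ir_i^2+c_0|\mathbf r|+\mathbf c\cdot\mathbf r\Big],\qquad
\Phi(u)=\frac14\Big[\sum_{i=1}^3\frac{c_i^2}{\ell_i+u}-\frac{c_0^2}{u}\Big].
\]
Then $\mathcal P=\sup_{u>0}\Phi(u)$ for $c_0\ge0$, and $\mathcal P=\inf_{-\ell<u<0}\Phi(u)$ for $c_0<0$.
\end{lemma}

\noindent\emph{Proof.} If $c_0|\mathbf r|$ is replaced by $u|\mathbf r|^2+c_0^2/4u$, the minimum is $-\Phi(u)$, attained at $r_i=-c_i/[2(\ell_i+u)]$. For $c_0\ge0$ the infimum of the replacement over $u>0$ is $c_0|\mathbf r|$, and the two minimizations commute.

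For $c_0<0$ and $u<0$ the replacement is a lower bound on $c_0|\mathbf r|$, with equality when $|\mathbf r|=c_0/2u$. Since $\Phi'(u)=c_0^2/4u^2-|\mathbf r|^2$, equality holds at an interior minimum of $\Phi$. Otherwise the infimum is approached at $u=-\ell$. Then $c_j=0$ whenever $\ell_j=\ell$, and $\Phi'(-\ell)\ge0$. Such a component $r_j$ is free, and can be chosen to make $|\mathbf r|=c_0/2u$. \hfill$\square$

\medskip
The second step reduces the triplet directions to four. For $f_1=f_2=0$ it reproduces the triplet conditions of \cite{Chauhan}.

\begin{lemma}\label{l2}
Let $f_1,f_2\ge0$. The function $Z=W-f_0S^2-f_1D^2-f_2T^2$ is non-negative everywhere if and only if it is non-negative at
\[
(x_L,y_L,x_R,y_R)=(0,0,1,0),\quad(0,0,\tfrac12,\tfrac12),\quad(\tfrac12,0,\tfrac12,0),\quad(\tfrac14,\tfrac14,\tfrac14,\tfrac14).
\]
\end{lemma}

\noindent\emph{Proof.} Put $A=\rho_1-f_0-f_1$, $E=\rho_d/4+f_1$ and $J=A+E+f_2+\rho_2$. The four values of $Z$ are
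\[
n_1=A-f_2,\quad n_2=A+\rho_2,\quad n_3=A+E-f_2,\quad n_4=A+E+\tfrac12(\rho_2-|\rho_4|).
\]
Using $X^2=p_1^2+p_2^2$ and $Y^2=q_1^2+q_2^2$, we find
\[
Z=n_1(p_1^2+q_1^2)+n_3(p_2^2+q_2^2)+2JXY+2(\rho_2-E)p_1q_1-2|\rho_4|p_2q_2 .
\]
Suppose all $n_i\ge0$. The identities
\[
n_1+J+(\rho_2-E)=2n_2,\qquad n_1+J-(\rho_2-E)=2(n_3+f_2),\qquad n_3+J-|\rho_4|=2n_4
\]
give $n_1+J\ge|\rho_2-E|$ and $n_3+J\ge|\rho_4|$. If $J\ge0$, use $XY\ge|p_1q_1|+p_2q_2$. If $J<0$, use $2XY\le X^2+Y^2$. In both cases $p_i^2+q_i^2\ge2|p_iq_i|$ then yields
\[
Z\ge2\big(n_1+J-|\rho_2-E|\big)|p_1q_1|+2\big(n_3+J-|\rho_4|\big)p_2q_2\ge0.\qquad\square
\]

In particular, $W\ge\rho_1S^2$ holds everywhere exactly when
\begin{equation}\label{G}
\rho_2\ge0,\qquad \rho_d\ge0,\qquad |\rho_4|\le\rho_2+\tfrac12\rho_d .
\end{equation}
We write $P(D,T)=\mathcal P(c_0,\,c_1,\,2D\,\mathrm{Im}\,\alpha_2,\,\alpha_3T/2)$. By Lemma~\ref{l1} it is non-decreasing in $D^2$ and in $T^2$.

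\begin{result}\label{r1}
$V_4>0$ for all non-zero fields if and only if \eqref{bid} holds and $W>P(D,T)$ for all triplets with $S=1$. The last condition is equivalent to the following.

(a) If \eqref{G} holds, to the single inequality $\rho_1>P(1,1)$.

(b) If $c_0\ge0$, to the four inequalities
\begin{equation}\label{four}
\begin{aligned}
\rho_1&>P(1,1),&\qquad \tfrac14(2\rho_1+\rho_3)&>P(0,1),\\
\rho_1+\rho_2&>P(1,0),&\tfrac14(2\rho_1+\rho_3)+\tfrac12(\rho_2-|\rho_4|)&>P(0,0).
\end{aligned}
\end{equation}

(c) If $\alpha_2$ is real, to $w(\tau)>P(0,\tau)$ for $0\le\tau\le1$, with $w$ given in Eq.~\eqref{wtau}.
\end{result}

\noindent\emph{Proof.} The first statement follows from \eqref{red} and homogeneity. In case (a), $W\ge\rho_1$ and $P(D,T)\le P(1,1)$, and both are equalities at the first point of Lemma~\ref{l2}.

In case (b), the inequalities \eqref{four} state that $W>P$ at the four points, so they are necessary. Let $\epsilon>0$ be their smallest margin. For each $u>0$, $\Phi(u)+\epsilon$ has the form $f_0+f_1D^2+f_2T^2$ with $f_{1,2}\ge0$. Lemma~\ref{l2} gives $W\ge\Phi(u)+\epsilon$ for all triplets with $S=1$. The supremum over $u$ gives $W\ge P+\epsilon$.

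In case (c), $P$ does not depend on $D$, and $w(\tau)$ is the minimum of $W$ at $S=1$, $T=\tau$. It is computed in the Appendix. \hfill$\square$

\medskip
If none of the three cases applies, the criterion remains an exact test in three variables. Such couplings violate \eqref{G}, and Result~\ref{r2} shows that they do not give the desired ground state.

The conditions stay necessary for $\beta_i\ne0$, because $\Delta_L\to-\Delta_L$ reverses only the $\beta_i$ terms. Those terms are bounded in modulus by $r_0S\sum|\beta_i|$. The conditions are therefore sufficient if they hold with $\alpha_1$ replaced by $\alpha_1-\sum|\beta_i|$.

In Sec.~4.3 of \cite{Chauhan} the mixed terms are tested only in the bidoublet directions that extremize $V_\phi/r_0^2$. This is not enough; a similar effect is known for a single triplet \cite{BFV}. Take
\[
\lambda_1=\rho_1=\rho_2=1,\quad \rho_3=3,\quad \lambda_3=-\tfrac34,\quad \alpha_1=-1.9,\quad \alpha_3=2,
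\]
and all other couplings zero. The extremal directions are $r_3=r_0$ and $r_3=0$. Both pass, since $\alpha_1>-2\sqrt{\lambda_1\rho_1}$ and $a>-2\sqrt{\lambda_{13}\rho_1}$. Yet $r_0=1$, $r_3=\frac12$ and $S=x_R=0.7$ give $V_4=-0.0525$. Result~\ref{r1}(a) rejects this point, since $P(1,1)\simeq1.14>\rho_1$.

Boundedness does not by itself select the right vacuum \cite{DMRX}. In the limit $\kappa_{1,2}/v_R\to0$, with any ratio and relative phase of $\kappa_{1,2}$, that vacuum becomes
\begin{equation}\label{vac}
\phi=\Delta_L=0,\qquad \delta_R^0=v_R/\sqrt2,\qquad \mu_3^2=\rho_1v_R^2,\qquad V=V_0\equiv-\tfrac14\rho_1v_R^4 .
\end{equation}
Let $m_{0,1}=\frac12[\zeta(\mu_1^2+2\mu_2^2)\pm\zeta^{-1}(\mu_1^2-2\mu_2^2)]$.

\begin{result}\label{r2}
Let $V_4>0$, and let the bidoublet mass matrix at \eqref{vac} be positive semidefinite. Then \eqref{vac} is a global minimum if and only if \eqref{G} holds and
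\begin{equation}\label{glob}
\mathcal P(-m_0,-m_1,0,0)\le\tfrac14\rho_1v_R^4 .
\end{equation}
\end{result}

\noindent\emph{Proof.} At $\phi=0$ the minimum along a triplet direction is $-\mu_3^4/(4\omega)$, with $\omega=W/S^2$. At $\Delta_{L,R}=0$ the minimum is $-\mathcal P(-m_0,-m_1,0,0)$. So both conditions are necessary.

Conversely, assume them and consider a global minimum. By \eqref{glob} we may suppose $S>0$. In the original variables write
\[
V=V_\phi-\mu_\phi+\Pi S+\omega S^2-\mu_3^2S,\qquad \mu_\phi=\mu_1^2r_0+2\mu_2^2r_1,
\]
where $\Pi S$ denotes the mixed terms. Stationarity under rescaling of $\phi$ and of the triplets gives $2V_\phi-\mu_\phi+\Pi S=0$ and $2\omega S+\Pi=\mu_3^2$. Since $\omega\ge\rho_1$,
\[
V=-\tfrac12\mu_\phi-\tfrac12\rho_1v_R^2S\ \ge\ V_0+\tfrac12\big(\tfrac12v_R^2\Pi-\mu_\phi\big).
\]
By \eqref{red}, $\Pi\ge ar_0+2\,\mathrm{Re}\,\alpha_2\,r_1-2|r_2\,\mathrm{Im}\,\alpha_2|-\frac12|\alpha_3r_3|$. In the triplet background of \eqref{vac} this lower bound is attained by a bidoublet with the same $r_0$, $r_1$ and $|r_2|$. The last bracket is therefore at least a value of the bidoublet mass term there, which is non-negative. \hfill$\square$

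\medskip
The result extends to small non-zero $\kappa_{1,2}$ when \eqref{G} and \eqref{glob} are strict and exactly one doublet is light, with $\lambda_h>0$. Indeed, $V=V_0$ then forces $\omega=\rho_1$, so only one triplet is present and it is gauge equivalent to a neutral one. It also forces $\phi$ to lie along the light doublet, where $V-V_0\ge\lambda_hr_0^2$. Thus \eqref{vac} is the only global minimum up to gauge and parity transformations. As $V_4>0$, a small change of $\mu_1^2$ keeps the global minimum near it. There the heavy fields are fixed uniquely by the light doublet, whose potential has the usual electroweak minimum.

\section{Limits on the heavy masses}

We now combine TU and VS, with all quartic couplings free, including the $\beta_i$. By \eqref{masses}, a heavy spectrum is a choice of $\alpha_3,\rho_1,\rho_2,\rho_d>0$. Define
\begin{gather}
U'=U-6\lambda_h,\qquad B=U-14\rho_1-4\rho_2-3\rho_d,\qquad z_0=\frac{2\alpha_3^2}{U-2\rho_1+4\rho_2},\\
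\Psi(z)=\sqrt{B\,\min(z,\,2z-z_0)}+4\sqrt{\rho_1(U'-z)} .
\end{gather}

\begin{result}\label{r3}
At leading order in $\kappa/v_R$, a heavy spectrum is compatible with TU, boundedness from below and the light Higgs mass if and only if
\begin{equation}\label{region}
\rho_1+3\rho_2\le4\pi,\qquad B\ge0,\qquad \sqrt6\,\alpha_3\le\Psi(z)\ \text{ for some }z\in[z_0/2,\,U'].
\end{equation}
Every such spectrum can be realized with the electroweak vacuum as a global minimum.
\end{result}

Only three values of $z$ need to be tried, as far as they lie in the interval. They are the kink $z_0$ and the maxima of the two branches of $\Psi$, namely $U'B/(B+16\rho_1)$ and $(U'B+4\rho_1z_0)/(B+8\rho_1)$.

\medskip
\noindent\emph{Proof of necessity.} The diagonal element of $\mathcal M$ in the isosinglet $\Delta_R\Delta_R$ state is $2\rho_1+6\rho_2$ for the general potential. This gives the first condition.

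Averaging $V_\phi\ge0$ over the phase of $\phi$ at $r_3=0$ gives $\lambda_{13}\ge0$. Put $z=U-6\lambda_1$. Positivity of $U-\mathcal M_1$ and $U-\mathcal M_3$ gives
\begin{equation}\label{up}
B\ge0,\qquad z-4\lambda_{13}\ge0,\qquad 24a^2\le B(z-4\lambda_{13}),\qquad z+4\lambda_{13}\ge z_0 .
\end{equation}
Hence $0\le z-4\lambda_{13}\le\min(z,2z-z_0)$, and in particular $z\ge z_0/2$. Equation~\eqref{higgs} reads $24\alpha_1^2\le16\rho_1(U'-z)$, so $z\le U'$. Therefore $\sqrt6\,\alpha_3=\sqrt{24}\,(a-\alpha_1)\le\Psi(z)$. \hfill$\square$

\medskip
Sufficiency is proved in the Appendix by constructing the couplings.

A simple sum rule follows from \eqref{region}. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
6\alpha_3^2\le(B+14\rho_1)\left[\min(z,2z-z_0)+\tfrac87(U'-z)\right]\le\tfrac17(U-4\rho_2-3\rho_d)(8U'-z_0),
\end{equation}
since the square bracket is largest at $z=z_0$. Insert $z_0\ge2\alpha_3^2/(U+4\rho_2)$ and use $21/x+1/y\ge484/(21x+y)$. This gives $121\alpha_3^2/U'+80\rho_2+63\rho_d\le22U$, or
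\begin{equation}\label{sum}
\frac{22}{U'}\,\frac{M_H^4}{v_R^4}+\frac{20}{11}\,\frac{M_{H_2^{\pm\pm}}^2}{v_R^2}+\frac{63}{11}\,\frac{M_L^2}{v_R^2}\le8\pi .
\end{equation}
In particular,
\begin{equation}\label{a3}
\alpha_3\le\sqrt{2UU'/11}<10.55 .
\end{equation}
This is nearly attained. For $\alpha_3=10.5$, $\rho_1=1.14$ and $\rho_2,\rho_d\to0$ one has $z_0=9.65$ and $\Psi(9.7)=25.78$, while $\sqrt6\,\alpha_3=25.72$. The supremum of $M_H/v_R$ therefore lies between $2.291$ and $2.297$.

The limits on the other masses come from the first two conditions in \eqref{region}, which involve unitarity only. They are exact suprema, because the third condition always holds for small $\alpha_3$. Table~\ref{tab} collects the results. The benchmark with $v_R=8$ TeV and $M_H=20$ TeV, which passes the tests of \cite{CGJS}, is excluded for every choice of the remaining couplings.

\begin{table}[h]
\centering
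\begin{tabular}{lcc}
\hline
Mass in units of $v_R$ & Ref.~\cite{CGJS} & This work\\
\hline
$M_H$ & 3.545 & $(UU'/22)^{1/4}=2.297$\\
$M_{H_2^0}$ & 2.894 & $\sqrt{8\pi/7}=1.895$\\
$M_L$ & 3.545 & $\sqrt{4\pi/3}=2.047$\\
$M_{H_2^{\pm\pm}}$ & 4.216 & $\sqrt{8\pi/3}=2.894$\\
Lightest of the four & -- & $\sqrt{8\pi/15}=1.294$\\
\hline
\end{tabular}
\caption{\label{tab}Tree-level upper limits on the heavy scalar masses.}
\end{table}

Since $M_{W_2}=g_RM_H/\sqrt{\alpha_3}$, Eq.~\eqref{a3} gives $M_{W_2}>0.3078\,g_RM_H$. For $g_R=0.65$ and $M_H\ge10\ (20,\,50)$ TeV,
\begin{equation}
M_{W_2}>2.0\ (4.0,\,10.0)\ \mathrm{TeV},
\end{equation}
to be compared with $1.3\ (2.6,\,6.5)$ TeV in \cite{CGJS}.

For $\kappa_2\neq0$, boundedness still requires $\lambda_1\ge0$ and $-\alpha_1\le2\sqrt{\lambda_1\rho_1}$. The proof of necessity then goes through with $\lambda_h=0$, and $\alpha_3<10.72$. In that case $M_H^2=\alpha_3v_R^2/(2\cos2\beta)$, with $\tan\beta=|\kappa_2/\kappa_1|$ \cite{MSV}.

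\section{Renormalization Group Evolution}

A large $\alpha_3$ also limits the range of validity of the model, and no choice of the other quartic couplings can avoid this. We follow the maximum of $V_4$ on the unit sphere in field space, a quantity familiar from the study of purely scalar flows \cite{RS}.

With $t=\ln(Q/Q_0)/16\pi^2$, the one-loop equation in Landau gauge is \cite{Martin}
\begin{equation}\label{rge}
\partial_tV_4=\tfrac12\Tr(V_4'')^2+\tfrac32\Tr M_V^4-\sum_fm_f^4+(\gamma\varphi)\cdot\nabla V_4,\qquad
\varphi\cdot\gamma\varphi=\sum_fm_f^2-3\Tr M_V^2 .
\end{equation}
Here $M_V$ and $m_f$ are the masses of the gauge bosons and Weyl fermions in the background $\varphi$, and $\gamma$ is the anomalous dimension matrix. Let $g'$ be the coupling to $(B-L)/2$, and let $\Gamma$ be an upper bound on $2g_{L,R}^2+g'^2$ for $Q_0\le Q\le\Lambda$.

\begin{result}\label{r4}
Let $V_4\ge0$ at $Q_0$ and $\alpha_3(Q_0)\ge2\Gamma/\sqrt3$. Suppose that, for $Q_0\le Q\le\Lambda$, TU holds and $4m_f^2\le\alpha_3(Q_0)$ for all $|\varphi|=1$. Then at one loop
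\begin{equation}\label{cut}
\ln\frac{\Lambda}{Q_0}\le\frac{8\pi^2}{3}\left[\frac1{\alpha_3(Q_0)-\Gamma}-\frac1{16\pi/\sqrt3-\Gamma}\right].
\end{equation}
\end{result}

The hypothesis on $m_f$ excludes large Yukawa couplings. For example, $4m_f^2$ equals $2y_t^2$ for the top quark along the light Higgs direction, and $4M_N^2/v_R^2$ for a heavy neutrino along $\delta_R^0$.

\medskip
\noindent\emph{Proof.} Let $F=16\max_{|\varphi|=1}V_4$, attained at $\hat\varphi$, so that $\nabla V_4=\frac14F\hat\varphi$. The direction $\phi_2^0=\delta_R^0=\frac12$ gives
\[
F(Q_0)\ge\lambda_1+\rho_1+\alpha_1+\alpha_3\ge\alpha_3(Q_0),
\]
because $-\alpha_1\le2\sqrt{\lambda_1\rho_1}$.

By homogeneity, $V_4''$ has eigenvalue $\frac34F$ along $\hat\varphi$. By gauge invariance it has eigenvalue $\frac14F$ along the gauge orbit. The dimension $n$ of this orbit is the rank of $M_V^2$. Any non-zero multiplet breaks at least three generators, so $3\le n\le7$. Also $G\equiv\Tr M_V^2\le\Gamma$, since $G$ is an average of the quadratic Casimirs weighted with the gauge couplings.

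The right derivative of a maximum is at least the derivative at a fixed maximizer. Thus \eqref{rge} gives
\[
\frac{dF}{dt}\ge\frac{9+n}{2}F^2-12FG+\frac{24}{n}G^2+4\sum_fm_f^2(F-4m_f^2).
\]
While $F\ge\alpha_3(Q_0)$, the last sum is non-negative. The other terms exceed $6(F-G)^2$ by $\frac12(n-3)F^2-6(n-4)G^2/n$, which is non-negative for $n=3,\dots,7$ when $F^2\ge\frac43G^2$. Hence $F$ increases, and $dF/dt\ge6(F-\Gamma)^2$ throughout the interval.

Finally, $\mathcal M(\hat\varphi\hat\varphi^T)=V_4''$, so TU implies $U^2\ge\Tr(V_4'')^2\ge\frac34F^2$. Integrating up to $F\le2U/\sqrt3$ gives \eqref{cut}. \hfill$\square$

\medskip
For $g_{L,R}\le0.65$ and $g'\le0.5$ one may take $\Gamma=1.1$. Validity up to $\Lambda/Q_0=10^2\ (10^3,\,10^6)$ then requires $\alpha_3(Q_0)<5.9\ (4.5,\,2.9)$. With the tree-level mass relations at $Q_0$ and $g_R=0.65$, this means $M_{W_2}/M_H>0.26\ (0.30,\,0.38)$. Unlike Result~\ref{r3}, this bound is not claimed to be optimal.

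\section*{Conclusions and Outlook}

For $\beta_i=0$, stability of the MLRSM potential can be decided exactly. In the physically relevant region, the whole effect of the mixed couplings on boundedness is the inequality $\rho_1>P(1,1)$. One further inequality decides whether the desired vacuum is the ground state. Unitarity, stability and the Higgs mass confine the heavy spectrum to the region \eqref{region}, and every point of it is realized. The tree-level lower limit on $M_{W_2}$ rises by more than 50\%.

Three questions remain open. For $\beta_i\ne0$ the mass region is exact, but our necessary and our sufficient conditions for boundedness of a given potential do not coincide. Loop corrections to masses and amplitudes are sizeable near the unitarity limit \cite{MNN} and are not included. The cutoff bound should also be extended to two loops and to large Majorana Yukawa couplings.

\section*{Appendix}

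With $\tilde\phi=\sigma_2\phi^*\sigma_2$, $\eta=\Tr\,\tilde\phi^\dagger\phi$, $N_{L,R}=\Tr\,\Delta_{L,R}\Delta_{L,R}^\dagger$ and $d_{L,R}=\Tr\,\Delta_{L,R}^2$, the potential \cite{DGKO} is
\begin{align}
V={}&-\mu_1^2r_0-\mu_2^2(\eta+\eta^*)-\mu_3^2(N_L+N_R)+V_4,\nonumber\\
V_4={}&\lambda_1r_0^2+\lambda_2(\eta^2+\eta^{*2})+\lambda_3|\eta|^2+\lambda_4r_0(\eta+\eta^*)\nonumber\\
&+\rho_1(N_L^2+N_R^2)+\rho_2(|d_L|^2+|d_R|^2)+\rho_3N_LN_R+\rho_4(d_Ld_R^*+\text{h.c.})\nonumber\\
&+\alpha_1r_0(N_L+N_R)+\left[\alpha_2(\eta N_R+\eta^*N_L)+\text{h.c.}\right]
+\alpha_3\Tr\big(\phi\phi^\dagger\Delta_L\Delta_L^\dagger+\phi^\dagger\phi\Delta_R\Delta_R^\dagger\big)\nonumber\\
&+\left[\Tr\big(\beta_1\phi\Delta_R\phi^\dagger\Delta_L^\dagger+\beta_2\tilde\phi\Delta_R\phi^\dagger\Delta_L^\dagger+\beta_3\phi\Delta_R\tilde\phi^\dagger\Delta_L^\dagger\big)+\text{h.c.}\right].
\end{align}

\paragraph{The function $w(\tau)$}
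Put $e=\rho_d/4$, $k_1=|\rho_2-e|$, $k_2=|\rho_4|$ and $s_i(\xi)=\sqrt{k_i^2+\xi^2}$. We claim that the minimum of $W$ at $S=1$, $T=\tau$ is
\begin{equation}\label{wtau}
w(\tau)=\rho_1+e+\frac{1-\tau^2}{2}\rho_2+\sup_{\xi\ge0}\left[\xi\tau-\frac{1+\tau^2}{2}\max(e+s_1,\,s_2)\right].
\end{equation}
For $\tau<1$ the supremum is attained at one of $\xi=2k_i\tau/(1-\tau^2)$, or where $e+s_1=s_2$.

Choosing the sign of $p_1q_1$ in \eqref{W} gives
\[
W=\rho_1+e+2\rho_2XY-K,\qquad K=e(p_1^2+q_1^2)+2k_1|p_1q_1|+2k_2p_2q_2 .
\]
The Cauchy--Schwarz inequality gives $2k_i|p_iq_i|+\xi(p_i^2-q_i^2)\le s_i(p_i^2+q_i^2)$. Hence
\[
K\le\max(e+s_1,s_2)\,(X^2+Y^2)-\xi\,(X^2-Y^2).
\]
As $X^2+Y^2=(1+\tau^2)/2$ and $X^2-Y^2=\tau$, this proves $W\ge w$.

For equality, let $0<\tau<1$ and $k_i>0$. At the maximizing $\xi$ we have $2\tau/(1+\tau^2)=\sum_i\theta_i\xi/s_i$. Here $\theta_i\ge0$, $\theta_1+\theta_2=1$, and $\theta_i$ vanishes if branch $i$ is not the larger one. Choose
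\[
p_i^2+q_i^2=\theta_i(X^2+Y^2),\qquad p_i^2-q_i^2=\theta_i(X^2+Y^2)\,\xi/s_i .
\]
Then $|p|=X$, $|q|=Y$, and all the inequalities are saturated. The cases $\tau=0$ and $k_i=0$ follow by continuity. At $\tau=1$ both sides equal $\rho_1+\min(e,0)$.

\paragraph{Sufficiency in Result~\ref{r3}}
Assume \eqref{region}, and let $z$ maximize $\Psi$. Then $z<U'$, since $\Psi'\to-\infty$ at $U'$. If $4\sqrt{\rho_1(U'-z)}>\sqrt6\,\alpha_3$, increase $z$ until the two are equal. Impose \eqref{sym} and set
\[
\lambda_1=\tfrac16(U-z),\qquad \lambda_{13}=\tfrac14\max(0,\,z_0-z),\qquad \alpha_1=-2\sqrt{\rho_1(\lambda_1-\lambda_h)}<0 .
\]
The Higgs mass is then correct, $0\le a<\alpha_3/2$, and \eqref{up} holds. So no eigenvalue of $\mathcal M_1$ or $\mathcal M_3$ exceeds $U$.

The entries of $\mathcal M_1$ are non-negative, so its eigenvalues are also at least $-U$. From $\rho_1\le U/14$ and \eqref{a3} we get $z_0<U/2$. The diagonal entries of $U+\mathcal M_3$ then satisfy
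\[
2U-\max(z,z_0)\ge U,\qquad U+2\rho_1-4\rho_2\ge5\alpha_3^2/U,
\]
the second by \eqref{cs}. Their product exceeds $2\alpha_3^2$, so $U+\mathcal M_3\ge0$.

The first line of \eqref{rest} lies in $[-U,U]$ because $0<6\lambda_1\le U$, $0\le8\lambda_{13}\le z_0$ and $\frac32\alpha_3<U$. The second line does so by the first two conditions in \eqref{region}. Thus TU holds.

Finally, choose $\mu_1^2=\lambda_1\kappa^2+\frac12\alpha_1v_R^2$, $\mu_2^2=0$ and $\mu_3^2=\rho_1v_R^2+\frac12\alpha_1\kappa^2$. For small $\kappa/v_R$ we have $\mu_1^2<0$. Equation~\eqref{red}, with $0\le r_3\le r_0$, gives
\[
V\ge\left[\lambda_1r_3^2+\alpha_1r_3S+\rho_1S^2-\mu_1^2r_3-\mu_3^2S\right]+(aS-\mu_1^2)(r_0-r_3).
\]
The last term is non-negative. The bracket is strictly convex because $\lambda_h>0$, and its minimum is at $r_3=\kappa^2/2$, $S=v_R^2/2$. The electroweak vacuum attains this value. Hence $V$ is bounded from below and that vacuum is a global minimum. \hfill$\square$

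\end{document}
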